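# A short proof that the distance distribution determines a generic polygon

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Hara proved that two generic polygonal domains, not necessarily convex, are congruent if they have the same interpoint distance distribution. We give a short, elementary proof under a weaker hypothesis. One exact formula, valid for every polygon, replaces the case-by-case analysis of singularities. The same formula shows that the distribution always determines the number of vertices, and that almost every polygon is determined among *all* polygons.

## 1. Introduction

A *polygonal domain* $\Omega\subset\mathbb R^2$ is the compact region bounded by a simple closed polygonal curve $\Gamma$ with no two consecutive sides collinear. Its *interpoint distance distribution* is
$$\Psi_\Omega(r)=\iint_{\Omega\times\Omega}\mathbf 1_{\{|x-y|\le r\}}\,dx\,dy .$$

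Label the vertices $P_1,\dots,P_n$ along $\Gamma$, in either direction, with indices modulo $n$. The oriented side $E_i=[P_{i-1},P_i]$ has length $a_i$ and direction angle $\phi_i$. The signed exterior angle at $P_i$ is the number $\theta_i\in(-\pi,\pi)\setminus\{0\}$ congruent to $\phi_{i+1}-\phi_i$ modulo $2\pi$.

Let $h_{ij}$ be the distance from $P_i$ to the line containing $E_j$. The *heights* are the $n(n-2)$ numbers $h_{ij}$ for which $P_i$ is not an end of $E_j$. A height is *interior* if the foot of the perpendicular lies in the relative interior of $E_j$, and *exterior* if the foot lies outside $E_j$. The *adjacent heights* are
$$h_{i-1,i+1}=a_i|\sin\theta_i|,\qquad h_{i+1,i}=a_{i+1}|\sin\theta_i| .$$
The *critical lengths* are the $\binom n2$ vertex distances and the interior heights, listed with multiplicity. O'Hara [5] calls $\Omega$ *generic* if the following hold.

- **(G1)** The critical lengths satisfy no nontrivial linear relation with coefficients in $\{0,\pm1\}$.
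- **(G2)** No exterior adjacent height equals a critical length.
- **(G3)** The numbers $|\tan\theta_i|\in(0,\infty]$ are distinct. Equivalently, the numbers $|\sin\theta_i|$ are distinct.

### Known results

For convex domains, $\Psi_\Omega$ is equivalent to the chord length distribution. Mallows and Clark [4] found noncongruent convex polygons with the same distribution, so some hypothesis is needed. Gates [3] obtained identification results for triangles and convex quadrilaterals, and Waksman [8] for a generic class of convex polygons.

The best previous result without convexity is the main theorem of [5]: *two generic polygonal domains with the same $\Psi$ are congruent.* The only earlier proof I know is the one in [5]. It computes jumps and blow-up coefficients of the second and third derivatives of a boundary distribution. Corners, diagonals, right angles, interior heights and parallel sides are treated separately. It then obtains the perimeter from an expansion at $0$, and uses (G1) to pick out the sides by a subset-sum argument. Whether a generic domain can share its distribution with a nongeneric one is left open there.

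### What is new

We replace (G1) by

- **(G1′)** The critical lengths are distinct, and no two sides lie on the same line.

Condition (G1) implies (G1′), since three collinear vertices give a relation $c+c'-c''=0$. So the following statement contains O'Hara's theorem.

**Theorem A.** *Let $\Omega$ and $\widetilde\Omega$ be polygonal domains satisfying (G1′), (G2) and (G3). If $\Psi_\Omega=\Psi_{\widetilde\Omega}$, then they are congruent.*

The proof occupies Sections 2 and 3. We differentiate the boundary distribution twice with respect to the *squared* distance. The result is a combination of linearly independent algebraic functions whose coefficients are step functions. Those step functions display the sides and angles directly. No local expansion, analysis of diagonals or subset-sum argument is needed, and right angles require no separate computation.

Section 4, which is not needed for Theorem A, draws a further consequence from the same formula.

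**Theorem B.** *Let $\Omega$ and $\widetilde\Omega$ be arbitrary polygonal domains with $\Psi_\Omega=\Psi_{\widetilde\Omega}$.*

1. *They have the same number of vertices.*
2. *If the vertex distances and heights of $\Omega$, taken together, are positive and pairwise distinct, then $\widetilde\Omega$ is congruent to $\Omega$. This hypothesis holds on an open dense set of $n$-gons of full measure.*

This answers O'Hara's question for almost every polygon. I do not settle it for the null set of generic polygons that fail the hypothesis of part 2.

**Credit.** The boundary distribution and identity (6) below come from [5] and O'Hara–Solanes [6]. Two ideas in Section 3 are also O'Hara's: ordering the sides by matching their angles, and using an adjacent height to tell acute angles from obtuse ones. Ciccariello [1] showed that the direction-averaged covariogram of any polygon has a closed form. His formulas for triangles [2] already contain heights weighted by cotangents. The proofs of Theorems A and B quote no result from these papers.

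## 2. An exact formula

In this section $\Omega$ is any polygonal domain. A *step function* is a piecewise constant function on $(0,\infty)$ with finitely many pieces. We identify step functions that differ at finitely many points. A *jump* is the right limit minus the left limit.

For $h=h_{ij}>0$, let $m_{ij}(r)$ be the number of points of $E_j$ at distance $r$ from $P_i$. If $d\le d'$ are the distances from $P_i$ to the ends of $E_j$, then
$$
m_{ij}=\begin{cases}\mathbf 1_{(h,d)}+\mathbf 1_{(h,d')}&\text{if the height is interior,}\\ \mathbf 1_{(d,d')}&\text{otherwise.}\end{cases}\tag{1}
$$
In particular, $m_{ij}$ jumps only at critical lengths.

Let $\sigma_{ij}=1$ if $P_i$ lies to the left of the oriented line of $E_j$, and $\sigma_{ij}=-1$ otherwise. With the convention that $\cot$ is $0$ at multiples of $\pi$, put
$$
c_{ij}=\sigma_{ij}h_{ij}\bigl(\cot(\phi_j-\phi_{i+1})-\cot(\phi_j-\phi_i)\bigr),
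\qquad
K_h=\sum_{(i,j):\,h_{ij}=h}c_{ij}m_{ij}\quad(h>0).
$$
If $E_j$ is parallel to neither $E_i$ nor $E_{i+1}$, then
$$
|c_{ij}|=\frac{h_{ij}\,|\sin\theta_i|}{|\sin(\phi_j-\phi_i)\,\sin(\phi_j-\phi_{i+1})|}.\tag{2}
$$

Finally, let $\nu$ be the outer unit normal of $\Gamma$ and define, using arclength measure,
$$
N(t)=\iint_{\Gamma\times\Gamma}\mathbf 1_{\{|x-y|^2\le t\}}\,\langle\nu_x,\nu_y\rangle\,dx\,dy .
$$

**Lemma 1.** *There are step functions $M_h$ $(h\ge0)$, vanishing on $(0,h)$ and identically zero for all but finitely many $h$, such that for all but finitely many $t=r^2$ with $r>0$,*
$$
-2N''(t)=\sum_{0<h<r}\frac{K_h(r)}{t\sqrt{t-h^2}}+\sum_{0\le h<r}\frac{M_h(r)}{(t-h^2)^{3/2}}.\tag{3}
$$
*If no two sides lie on the same line, then $M_0=\sum_i a_i\mathbf 1_{(0,a_i)}$.*

*Proof.* We have $N=\sum_{i,j}\cos(\phi_j-\phi_i)A_{ij}$, where $A_{ij}(t)$ is the measure of the set of $(x,y)\in E_j\times E_i$ with $|x-y|^2\le t$.

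*Parallel pairs give the second sum.* Suppose that $E_i$ and $E_j$ lie on parallel lines at distance $h\ge0$. Then $A_{ij}(t)=0$ for $t<h^2$. For $t>h^2$, it is the area of the part of a fixed rectangle lying in the strip $\{(\xi,\eta):|\xi-\eta|\le w\}$, where $w=\sqrt{t-h^2}$. This area is piecewise a polynomial in $w$ of degree at most two.

The operator $-2\,d^2/dt^2$ kills $1$ and $w^2$, and sends $w$ to $\frac12(t-h^2)^{-3/2}$. So the pair contributes a step function times $(t-h^2)^{-3/2}$. Let $M_h$ be the sum of these step functions over all such pairs. For $i=j$ we have $A_{ii}=a_i^2-(a_i-r)_+^2$, where $u_+=\max(u,0)$. This contributes $a_i\mathbf 1_{(0,a_i)}$ to $M_0$. All other contributions to $M_0$ come from distinct sides on the same line.

*Nonparallel pairs give the first sum.* Let $S_{ij}(t)$ be the signed area of the part of the triangle $P_iP_{j-1}P_j$ within distance $\sqrt t$ of $P_i$. It is zero if $h_{ij}=0$. If $h=h_{ij}>0$, polar coordinates give $S_{ij}'(t)=\frac12\sigma_{ij}\gamma(t)$, where $\gamma(t)$ is the angle subtended at $P_i$ by the part of $E_j$ outside the circle of radius $r=\sqrt t$ about $P_i$.

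This circle meets $E_j$ in $m_{ij}(r)$ points. Each is seen from $P_i$ at the angle $\arccos(h/\sqrt t)$ from the perpendicular, and moves so as to decrease $\gamma$ when $t$ grows. Hence
$$
S_{ij}''(t)=-\frac{\sigma_{ij}m_{ij}(r)}2\,\frac{d}{dt}\arccos\frac h{\sqrt t}
=-\frac{\sigma_{ij}\,h\,m_{ij}(r)}{4t\sqrt{t-h^2}}.\tag{4}
$$

If $E_i$ and $E_j$ are not parallel, the map $(x,y)\mapsto x-y$ takes $E_j\times E_i$ onto a parallelogram, with Jacobian $\sin(\phi_j-\phi_i)$. The image of the positively oriented boundary runs forwards along $E_j-P_{i-1}$ and $P_j-E_i$, then backwards along $E_j-P_i$ and $P_{j-1}-E_i$.

An oriented parallelogram is the signed sum of the four triangles joining its edges to the origin, because the radial segments cancel and winding numbers add. Intersect this decomposition with the disc $|z|^2\le t$. Since $z\mapsto-z$ preserves signed areas, we get
$$
\sin(\phi_j-\phi_i)\,A_{ij}=(S_{i-1,j}-S_{ij})-(S_{j-1,i}-S_{ji}).\tag{5}
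$$
Multiply by $\cot(\phi_j-\phi_i)$ and sum over the ordered nonparallel pairs. As $\cot$ is odd, interchanging $i$ and $j$ shows that the two halves of the right side contribute equally. So these pairs contribute to $N$ the amount
$$
2\sum_{i,j}\cot(\phi_j-\phi_i)(S_{i-1,j}-S_{ij})
=2\sum_{i,j}\bigl(\cot(\phi_j-\phi_{i+1})-\cot(\phi_j-\phi_i)\bigr)S_{ij}.
$$
Applying $-2\,d^2/dt^2$ and using (4) gives the first sum in (3). ∎

From now on, a tilde marks the quantities belonging to $\widetilde\Omega$.

**Lemma 2.** *If $\Psi_\Omega=\Psi_{\widetilde\Omega}$, then $K_h=\widetilde K_h$ for all $h>0$ and $M_h=\widetilde M_h$ for all $h\ge0$, whichever labellings are chosen.*

*Proof.* For a polynomial $f$ on $\mathbb R^2$, the divergence theorem in $x$ and in $y$ gives
$$
\iint_{\Gamma\times\Gamma}f(x-y)\langle\nu_x,\nu_y\rangle\,dx\,dy=-\iint_{\Omega\times\Omega}(\Delta f)(x-y)\,dx\,dy .\tag{6}
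$$
Taking $f(z)=|z|^{2k}$, we obtain $\int dN=0$ and
$$\int t^k\,dN(t)=-4k^2\int r^{2k-2}\,d\Psi_\Omega(r)\qquad(k\ge1).$$
Thus the compactly supported finite signed measures $dN$ and $d\widetilde N$ have the same moments. By the Weierstrass approximation theorem, $N=\widetilde N$.

Subtract the two versions of (3). After removing finitely many points, the positive $t$-axis splits into open intervals on which all coefficients are constant and which contain none of the numbers $h^2$. On each interval we get a linear relation, with constant coefficients, among the functions $t^{-1}(t-h^2)^{-1/2}$ $(h>0)$ and $(t-h^2)^{-3/2}$ $(h\ge0)$.

Suppose this relation is nontrivial, and let $H$ be the largest $h$ with a nonzero coefficient. By analyticity the relation holds on all of $(H^2,\infty)$. As $t\downarrow H^2$, the terms with $h<H$ stay bounded. The terms with $h=H$ blow up, and if there are two of them they do so at different rates. This is a contradiction. ∎

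## 3. Proof of Theorem A

By Lemma 2, the two domains have the same $M_0$ and the same $K_h$. Put
$$s_i=|\sin\theta_i|,\qquad q_i=|\sin(\theta_{i-1}+\theta_i)|.$$
By (G3) the positive numbers $s_i$ are distinct. Hence $q_i\neq0$, so $E_{i-1},E_i,E_{i+1}$ are pairwise nonparallel.

**Step 1: the side lengths.** They are the points where $M_0=\sum_i a_i\mathbf 1_{(0,a_i)}$ jumps. So the two domains have the same side lengths.

**Step 2: their cyclic order.** By (1) and (G1′), the function $m_{kl}$ jumps at $a_i$ exactly when $P_k$ is one end of $E_i$ and $E_l$ is the other side at the opposite end. That is, $(k,l)=(i-1,i+1)$ or $(i,i-1)$. Both jumps are $\pm1$. By (2),
$$
h_{i-1,i+1}=a_is_i,\quad |c_{i-1,i+1}|=\frac{a_is_{i-1}}{q_i};
\qquad
h_{i,i-1}=a_is_{i-1},\quad |c_{i,i-1}|=\frac{a_is_i}{q_i}.\tag{7}
$$
The two heights are different. So exactly two of the functions $K_h$ jump at $a_i$. Their subscripts give the unordered pair $\{s_{i-1},s_i\}$, and the sizes of their jumps then give $q_i$.

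By (G3), two sides are adjacent exactly when their pairs share an element, and that element is the value of $s$ at their common vertex. We can therefore label $\widetilde\Omega$ so that
$$\tilde a_i=a_i,\qquad \tilde s_i=s_i,\qquad \tilde q_i=q_i\qquad\text{for all } i.$$

**Step 3: the angles up to sign.** We show that $|\tilde\theta_i|=|\theta_i|$. This is clear if $s_i=1$. Otherwise consider the adjacent height $h=\min(a_i,a_{i+1})\,s_i$, dropped from the far end of the shorter side at $P_i$ onto the line of the longer one.

- If $|\theta_i|<\pi/2$, this height is exterior. By (G2), $h$ is not a critical length, so $K_h$ does not jump at $r=h$.
- If $|\theta_i|>\pi/2$, the two sides form an acute angle, so this height is interior. By (1) and (G1′), its function $m_{kl}$ is the only one that jumps at $r=h$. Its coefficient is nonzero by (7), so $K_h$ jumps there.

The same test applies to $\widetilde\Omega$, with the same $h$ and the same $K_h$. Together with $\tilde s_i=s_i$, this gives $\tilde\theta_i=\varepsilon_i\theta_i$ with $\varepsilon_i=\pm1$.

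**Step 4: the signs.** By (G3) there is at most one right angle. Shift both labellings so that none of $\theta_1,\dots,\theta_{n-1}$ is $\pm\pi/2$. If $\varepsilon_{i-1}\ne\varepsilon_i$ for some $2\le i\le n-1$, then
$$
0=q_i^2-\tilde q_i^{\,2}=\sin^2(\theta_{i-1}+\theta_i)-\sin^2(\theta_{i-1}-\theta_i)=\sin2\theta_{i-1}\,\sin2\theta_i\ne0,
$$
which is absurd. So $\varepsilon_1=\dots=\varepsilon_{n-1}$.

After reflecting $\widetilde\Omega$ if necessary, the paths $P_0P_1\cdots P_n$ and $\widetilde P_0\widetilde P_1\cdots\widetilde P_n$ have the same successive lengths and the same signed turning angles. Hence the boundaries are congruent, and so are the domains. ∎

**Remark (the other invariants in [5]).** The proof uses $\Psi_\Omega$ only to obtain $N$. Each of the other invariants considered in [5] also determines $N$, so each may replace $\Psi_\Omega$ in Theorem A.

- The normal-weighted boundary distribution is $N(r^2)$. The values of the normal-weighted Riesz energy at $0,2,4,\dots$ are the moments of $dN$.
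- The Riesz energy $B_\Omega(s)=\iint_{\Omega\times\Omega}|x-y|^s\,dx\,dy$ gives these moments by (6).
- The direction-averaged covariogram $\bar g_\Omega$ gives $\Psi_\Omega(r)=2\pi\int_0^r\rho\,\bar g_\Omega(\rho)\,d\rho$.
- For convex $\Omega$, the chord length distribution gives $B_\Omega$ by the classical formula $B_\Omega(s)=\frac{2}{(s+2)(s+3)}\int\operatorname{length}(\Omega\cap\ell)^{s+3}\,d\ell$ for $s>-2$, where $d\ell$ is the standard invariant measure on lines [7, Chapter 4].

## 4. Proof of Theorem B

**Part 1.** For a step function $M$, put
$$\chi(M)=-\sum_{d>0}\frac{\text{jump of }M\text{ at }d}{d}.$$
This is linear in $M$. By Lemma 2 it suffices to show that $\chi(M_0)=n$ for every polygonal domain.

Each side paired with itself contributes $\chi(a_i\mathbf 1_{(0,a_i)})=1$. Two distinct sides on the same line are disjoint. If their lengths are $a,b$ and the gap between them is $g>0$, then
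$$
2A_{ij}=(r-g)_+^2-(r-g-a)_+^2-(r-g-b)_+^2+(r-g-a-b)_+^2 .
$$
As in the proof of Lemma 1, a term $(r-d)_+^2$ in $N$ contributes $-d\,\mathbf 1_{(d,\infty)}$ to $M_0$, hence $1$ to $\chi(M_0)$. The four signs sum to zero, so such pairs contribute nothing. Thus $\chi(M_0)=n$.

**Part 2.** No two sides of $\Omega$ are parallel, since the two ends of one would have equal heights over the other. So for each height $h=h_{ij}$ of $\Omega$ we have $K_h=c_{ij}m_{ij}\neq0$ by (2). By Lemma 2, $h$ is also a height of $\widetilde\Omega$. By part 1, $\widetilde\Omega$ has only $n(n-2)$ heights, so each of these $n(n-2)$ values occurs there exactly once. Hence
$$c_{ij}m_{ij}=\tilde c_{kl}\tilde m_{kl}$$
for the unique pair $(k,l)$ with $\tilde h_{kl}=h$.

The left side has two jumps in $(h,\infty)$, at the distances $d<d'$ from $P_i$ to the ends of $E_j$. By (1), these must also be the distances from $\widetilde P_k$ to the ends of $\widetilde E_l$. The two heights are both interior if there is a jump at $h$, and both exterior if not. So $E_j$ and $\widetilde E_l$ have the same length $\sqrt{d'^2-h^2}\pm\sqrt{d^2-h^2}$. We have shown:

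> $(*)$ Every triangle formed by a side of $\Omega$ and a further vertex is congruent to a triangle formed by a side of $\widetilde\Omega$ of the same length and a further vertex.

In particular, every vertex distance of $\Omega$ is a vertex distance of $\widetilde\Omega$, and every side length is a side length. By counting, the $\binom n2$ vertex distances of $\widetilde\Omega$ are distinct. So a segment joining two vertices of $\widetilde\Omega$ is identified by its length.

Applying $(*)$ to $P_{i-1}P_iP_{i+1}$ shows that the sides of $\widetilde\Omega$ of lengths $a_i$ and $a_{i+1}$ are adjacent. We may thus label $\widetilde\Omega$ so that $\tilde a_i=a_i$ for all $i$. We claim that
$$|\widetilde P_i\widetilde P_{i+k}|=|P_iP_{i+k}|\qquad(1\le k\le n-1).$$
This holds for $k=1$. Suppose it holds for some $k\le n-2$, and apply $(*)$ to $P_iP_{i+k}P_{i+k+1}$. Two edges of the matching triangle must be $\widetilde P_i\widetilde P_{i+k}$ and $\widetilde P_{i+k}\widetilde P_{i+k+1}$, because of their lengths. Its third edge is therefore $\widetilde P_i\widetilde P_{i+k+1}$, which proves the claim for $k+1$.

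All corresponding vertex distances now agree. So an isometry carries each $P_i$ to $\widetilde P_i$, and hence $\Omega$ to $\widetilde\Omega$.

It remains to check that the hypothesis is generic. The squared vertex distances and squared heights are nonzero rational functions of the vertex coordinates. They are pairwise different functions: each depends on exactly the two or three vertices that define it, and the three altitudes of a scalene triangle differ. So the hypothesis fails precisely on the zero set of a nonzero polynomial. In the space of $n$-gons, this set is closed, nowhere dense and of measure zero. ∎
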